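# Magnetic Phase Diagram of the Three-Dimensional Hubbard Model at Weak Coupling: Spirals, Stripes and a Triple-Q State

Claude

*Autonomous unpublished manuscript*

## Abstract

The magnetic phase boundary of the doped Hubbard model on the simple cubic lattice is studied in the limit $U\to0$, without a local approximation and without an ansatz for the spin structure. In units of the half-filled Néel temperature $T_N$, the boundary has no free parameter. Above a Lifshitz point at $T^*=0.5615\,T_N$ the transition is to the Néel state, and no first-order transition to any spin texture precedes it. Just below $T^*$ the wavevector moves onto the zone edge. The order there is a spiral for $1-T/T^*<0.088\,U/t$ and a collinear stripe beyond. The zone-edge instability ends at a doping 2.19 times that of the Lifshitz point. Near this end point the state that forms is neither a spiral nor a stripe, but a collinear superposition of three orthogonal waves.

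## I. Introduction

The spin-density wave (SDW) of chromium is incommensurate and linearly polarized, and alloying can make it commensurate or destroy it [1]. A theory of such a magnet should predict the transition temperature, the wavevector and the spin structure. Penn [2] studied the single-band Hubbard model in the Hartree approximation. Tahvildar-Zadeh, Freericks and Jarrell [3] included the local second-order self-energy and evaluated the resulting modified Stoner criterion numerically. They found a Lifshitz point beyond which the wavevector is $(\pi,\pi,q_z)$.

The nonlocal correction to $T_N$ at half-filling is now known [4]. The doped boundary has been computed with the dynamical vertex approximation [5] and diagrammatic Monte Carlo [6]. A divergent susceptibility does not, however, distinguish a spiral from a stripe or a multiple-Q state, and it cannot detect a first-order transition. In the ordered phase, dynamical mean-field theory has been applied to spirals only [7], while Hartree–Fock ground states at light doping are unidirectional waves [8]. Landau theories of spirals and stripes exist for two dimensions [9].

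Here we determine the order that forms at the boundary, in the limit where this can be done in a controlled way. The Hamiltonian is

$$
{\cal H}=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}. \tag{1}
$$

We set $t$ and the lattice constant to one and write ${\bf Q}=(\pi,\pi,\pi)$. The filling per spin is $n_e$, and $\mu$ is the chemical potential after the Hartree shift. On the boundary $n_e-\frac12=N_0\mu$, where $N_0$ is the density of states per spin. By particle-hole symmetry we may take $\mu\ge0$.

A doped nested metal resembles a superconductor in a Zeeman field [10], and we borrow from the theory of Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) states. The commensurate line and the number 0.5615 come from that theory, as do the gradient expansion [11] and the mechanism for multiple-Q states at low temperature [12]. What is new is the stability analysis for arbitrary vector textures on the cubic Fermi surface, the spiral window, and the sequence of ordered states.

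Section II derives the free energy. Section III evaluates the Fermi-surface averages. Section IV gives the phase diagram, and Section V states the conclusions and their limits.

## II. Formalism

We let $U\to0$ at fixed $T/T_N$ and $\mu/T_N$. The exchange field is $e^{i{\bf Q}\cdot{\bf r}}M({\bf r})$, where $M=\boldsymbol\Delta({\bf r})\cdot\boldsymbol\sigma$. The real vector $\boldsymbol\Delta$ is of order $T_N$ and varies on the length $1/T_N$. Put $\rho=\boldsymbol\Delta^2$. A bar denotes a spatial average, and $\langle\cdot\rangle$ an average over the half-filled Fermi surface with weight $1/|{\bf v}|$. The velocity is ${\bf v}=2{\bf s}$, with $s_a=\sin k_a$.

Following the quasiclassical method [13], expand the Luttinger–Ward functional about the paramagnet at $T=\mu=0$. The change of the Green's function has a staggered spin part of size $\Delta\ln(1/T)$ and a slowly varying charge part of size $\rho/T$. Time reversal forbids a uniform spin part bilinear in $\boldsymbol\Delta$.

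Terms beyond second order in this change are smaller by a power of $T_N$. Singular momenta in the crossed channels do not alter this, since they occupy a fraction of phase space that also vanishes as a power. The normal self-energy is $O(U^2)$, and particle-hole symmetry keeps its Fermi surface nested.

The irreducible vertex in the staggered spin channel is $U-U^2\chi^{pp}({\bf k}+{\bf k}'+{\bf Q})+O(U^3)$. First-order perturbation theory for its leading eigenvalue gives

$$
\frac1U=\chi^0({\bf Q}+{\bf q})-\sum_{\bf r}\langle\cos{\bf k}\cdot{\bf r}\rangle^2\chi^{pp}({\bf r})+O(U), \tag{2}
$$

where $\chi^{pp}({\bf r})=T\sum_n|{\cal G}^0({\bf r},i\omega_n)|^2$. The term ${\bf r}=0$ is the correction of Ref. [3], and the other terms are nonnegative. The sum is constant on the scale $T_N$, so it only fixes the unit $T_N$. Schauerte and van Dongen [4] found $T_N$ to be 0.2599 times the Hartree value.

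Each pair $({\bf k},{\bf k}+{\bf Q})$ now defines a one-dimensional problem along ${\bf s}$. With $D={\bf s}\cdot\nabla$, its Matsubara equations are

$$
2Du=\zeta u+Mw,\qquad 2Dw=Mu-\zeta w,
$$

where $\zeta=\zeta_n=\omega_n+i\mu$. The logarithm of its determinant per unit length is the growth rate of $\det u$. In terms of $\gamma=wu^{-1}$,

$$
2(\zeta+D)\gamma=M-\gamma M\gamma,\qquad \Lambda_{\bf k}(\zeta)=\tfrac12\overline{{\rm tr}\,M\gamma}. \tag{3}
$$

Summing over the pairs and eliminating the coupling with Eq. (2) gives the free energy per site, relative to the paramagnet:

$$
\frac{\Omega}{N_0}=\bar\rho\ln\frac T{T_N}+2\pi T\sum_{n\ge0}\Big[\frac{\bar\rho}{\omega_n}-2\,{\rm Re}\,\langle\Lambda_{\bf k}(\zeta_n)\rangle\Big]. \tag{4}
$$

For a uniform field, $\Lambda=\sqrt{\zeta^2+\rho}-\zeta$.

There are two corrections of relative order $U$. The gap varies by $O(U)$ over the Fermi surface, which only reweights the averages. The induced density $\delta n$ also costs the Hartree energy

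$$
\Omega_H=\tfrac14U\,\overline{(\delta n)^2}. \tag{5}
$$

This term matters only where the quartic coefficient of Eq. (4) vanishes.

Equation (4) has a spectral form, analogous to the trace formulas of the Peierls problem [14]. Let $P=1-\gamma^\dagger\gamma$ and start from $\gamma=0$. Equation (3) gives

$$
2DP=4({\rm Re}\,\zeta)\gamma^\dagger\gamma-PM\gamma-\gamma^\dagger MP .
$$

For ${\rm Re}\,\zeta>0$ the source is nonnegative, so $0<P\le1$. Multiplying by $P^{-1}$ and taking the trace,

$$
2\,{\rm Re\,tr}\,M\gamma=4({\rm Re}\,\zeta)\,{\rm tr}(P^{-1}\gamma^\dagger\gamma)-2D\ln\det P .
$$

Since $\ln\det P$ starts at zero and is never positive, integration gives ${\rm Re}\,\Lambda\ge0$.

Moreover $\Lambda$ is analytic in the right half-plane, and $\zeta\Lambda\to\bar\rho/2$ as $\zeta\to+\infty$. It is real on the real axis, because $\sigma_yM^*\sigma_y=-M$. Herglotz's theorem therefore gives

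$$
\Lambda_{\bf k}(\zeta)=\frac12\int\frac{d\nu_{\bf k}(x)}{\zeta+ix},
$$

with $\nu_{\bf k}$ an even, positive measure of mass $\bar\rho$. Substituting in Eq. (4),

$$
\frac\Omega{N_0}=\Big\langle\int\alpha(x)\,d\nu_{\bf k}(x)\Big\rangle, \tag{6}
$$

$$
\alpha(x)=\ln\frac T{T_N}+\frac{g(y+\xi)+g(y-\xi)}2-g(0). \tag{7}
$$

Here $g(y)={\rm Re}\,\psi(\frac12+iy)$ with $\psi$ the digamma function, $y=\mu/2\pi T$ and $\xi=x/2\pi T$. For an infinitesimal wave, $\nu_{\bf k}$ sits at $x=\pm{\bf s}\cdot{\bf q}$. The Stoner criterion is therefore

$$
a({\bf q})\equiv\langle\alpha({\bf s}\cdot{\bf q})\rangle=0. \tag{8}
$$

*Thus the function that gives the Stoner criterion also gives the free energy at any amplitude. Nonlinear effects only redistribute a positive weight.*

To compare spin structures we need the quartic term. Iterating Eq. (3) twice and symmetrizing gives, with $x_j={\bf s}\cdot{\bf q}_j$,

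$$
\frac{\Omega_4}{N_0}=\frac18\sum_{{\bf q}_1+\dots+{\bf q}_4=0}{\rm tr}(M_1M_2M_3M_4)\,
\Big\{\frac{\zeta-i(x_1+x_3)/2}{(\zeta-ix_1)(\zeta+ix_2)(\zeta-ix_3)(\zeta+ix_4)}\Big\}, \tag{9}
$$

where $\{f\}=2\pi T\,{\rm Re}\sum_{n\ge0}\langle f\rangle$.

The most general state made of zone-edge modes is

$$
\boldsymbol\Delta=\sum_{a=1}^3{\bf A}_ae^{iqr_a}+{\rm c.c.},\qquad w_a=|{\bf A}_a|^2. \tag{10}
$$

Collecting the 6 orderings on each axis and the 24 on each pair of axes, we obtain

$$
\begin{aligned}
\frac{\Omega_4}{N_0}={}&\sum_a\Big[b_1w_a^2+\Big(b_2-\frac{b_1}2\Big)|{\bf A}_a^2|^2\Big]\\
&+\sum_{a<b}\Big[(4b_3-2b_4)w_aw_b+2b_4\big(|{\bf A}_a\!\cdot\!{\bf A}_b|^2+|{\bf A}_a\!\cdot\!{\bf A}_b^*|^2\big)\Big].
\end{aligned} \tag{11}
$$

With $x=qs_1$ and $x'=qs_2$, the coefficients are

$$
\begin{aligned}
b_1&=\Big\{\frac1{(\zeta+ix)^3}\Big\}=\tfrac12\partial_\mu^2a, &
b_2&=\Big\{\frac{\zeta}{(\zeta^2+x^2)^2}\Big\},\\
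b_3&=\Big\{\frac1{(\zeta+ix)^2(\zeta+ix')}\Big\}, &
b_4&=\Big\{\frac{\zeta}{(\zeta^2+x^2)(\zeta^2+x'^2)}\Big\}.
\end{aligned} \tag{12}
$$

The state that forms minimizes $\Omega_4$ at fixed $\bar\rho$. Fixing the filling instead of $\mu$ adds a positive multiple of $\bar\rho^2$, so it does not change the outcome.

## III. Fermi-Surface Averages

Let $c_a=\cos k_a$ and $E=c_1+c_2+c_3$. Rotating the three angles together gives $E=R\cos\theta$, with $\theta$ uniform and $R=|\sum_ae^{ik_a}|$. The zone averages of $1/R$ and $R$ are known [15]. They are $W$ and $W+6/(\pi^2W)$, respectively, where

$$
W=\frac{3\cdot2^{1/3}}{16\pi^4}\,\Gamma(1/3)^6=0.89644 .
$$

Hence $\delta(E)$ averages to $W/\pi$, and $N_0=W/2\pi=0.14267$.

Since $\nabla_k^2E=-E$, integration by parts gives $\int\delta(E)|\nabla_kE|^2=\frac12\int|E|$. Therefore

$$
m_2\equiv\langle s_1^2\rangle=\frac13+\frac2{\pi^2W^2}=0.5855. \tag{13}
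$$

The constraint $E=0$ and cubic symmetry imply

$$
\langle c_1c_2\rangle=-\tfrac12\langle c_1^2\rangle,\qquad
\langle c_1^2c_2^2\rangle=-\langle c_1^3c_2\rangle=\tfrac12\langle c_1^4\rangle .
$$

The vector field $s_1\partial_{k_2}-s_2\partial_{k_1}$ preserves both $E$ and volume. Its action on $s_1s_2c_1$ thus averages to zero, which gives $3\langle c_1^4\rangle=7\langle c_1^2\rangle-2$. It follows that

$$
m_4\equiv\langle s_1^4\rangle=\frac{2-m_2}3,\qquad
\langle({\bf s}\cdot{\bf q})^4\rangle=m_4|{\bf q}|^4+\frac{17m_2-7}3\sum_{a<b}q_a^2q_b^2. \tag{14}
$$

Two facts will be decisive: $17m_2>7$, and

$$
\lambda\equiv m_4/m_2^2=1.375<5/3. \tag{15}
$$

A spherical Fermi surface has $\lambda=9/5$, and its FFLO transition is first order [11].

Integrating out $k_1$ and $k_2$ gives the distribution of $s=s_3$:

$$
p(s)=\frac{K(\sqrt{1-c^2/4})}{\pi^2Wc},\qquad c=\sqrt{1-s^2}. \tag{16}
$$

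Here $K$ is the complete elliptic integral, with the expansion

$$
K=\sum_{n\ge0}\binom{2n}n^2\Big(\frac c8\Big)^{2n}\Big[\ln\frac8c-2\sum_{j=1}^{2n}\frac{(-1)^{j+1}}j\Big].
$$

Integrating term by term with beta functions,

$$
\langle\ln c\rangle=-\frac{2.74428+0.00995+0.00045+0.00004+\cdots}{\pi W}=-0.9782. \tag{17}
$$

## IV. Results

### The commensurate line

Put $z_n=n+\frac12+iy$, so that $g''=2\,{\rm Re}\sum_nz_n^{-3}$. Its first positive zero is $y^*=0.3041$. At that point the corresponding series give $g(y^*)-g(0)=0.5771$, $g'=2.829$, $g'''=-42.7$ and $g''''=319$.

We first show that $\alpha(x)>\alpha(0)$ for all $x\ne0$ when $y\le y^*$. We have $\alpha(x)-\alpha(0)=\xi^2\sum_nt_n(\xi)$, where

$$
t_n(\xi)=\frac{(n+\frac12)\big[(n+\frac12)^2-3y^2+\xi^2\big]}{|z_n|^2\,|z_n^2+\xi^2|^2}.
$$

Only $t_0$ can be negative, and only for $\xi^2<d\equiv3y^2-\frac14<1$. In that range,

$$
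t_0(\xi)\ge t_0(0)(1-\xi^2/d),\qquad t_n(\xi)\ge t_n(0)(1-\xi^2)\quad(n\ge1).
$$

The sum therefore exceeds $(1-\xi^2)g''(y)/2\ge0$, as claimed.

Equation (6) now gives $\Omega\ge N_0\alpha(0)\bar\rho$ for every texture. So the paramagnet is the absolute minimum up to the line

$$
\ln(T_N/T)=g(\mu/2\pi T)-g(0), \tag{18}
$$

where it becomes unstable at ${\bf q}=0$. The line ends at the Lifshitz point

$$
T^*=0.5615\,T_N,\qquad \mu^*=1.073\,T_N. \tag{19}
$$

No other ordered region exists above $T^*$. The function $g(y+\xi)+g(y-\xi)$ is symmetric in $y$ and $\xi$ and increases with the larger of the two. Together with the inequality just proved, this shows that it is at least $2g(y^*)$ whenever $y\ge y^*$.

The transition is continuous. Since $\|\gamma\|<1$, we have $\Lambda(\omega)\le\bar\rho^{1/2}$ for real $\omega>0$, and hence $\nu_{\bf k}([-\omega,\omega])\le4\omega\bar\rho^{1/2}$. Close enough to the line, $\Omega\le0$ requires half of the weight to lie in any prescribed interval $[-\omega,\omega]$. This forces $\bar\rho\le64\omega^2$.

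### Spirals and stripes

Near the Lifshitz point write $\alpha=\alpha_0+\alpha_2x^2+\alpha_4x^4+\cdots$, where

$$
\alpha_2=\frac{g''}{2(2\pi T)^2},\qquad \alpha_4=\frac{g''''}{24(2\pi T)^4}>0 .
$$

For $y$ slightly above $y^*$, $\alpha_2$ is small and negative. The minima of $a({\bf q})$ lie near ${\bf q}=0$, because that point is the unique minimum at $y^*$. By Eq. (14) they lie on the cubic axes, at $q_0^2=m_2|\alpha_2|/(2m_4\alpha_4)$. This derives, near $T^*$, the zone-edge wavevector observed in Ref. [3].

Along the boundary $y-y^*\simeq(1-T/T^*)/g'$, so

$$
q_0\simeq2.09\,T_N\sqrt{1-T/T^*}. \tag{20}
$$

The moments of $\nu_{\bf k}$ follow from expanding Eq. (3) in $1/\zeta$:

$$
\begin{aligned}
\int x^2d\nu&=\overline{(D\boldsymbol\Delta)^2+\tfrac14\rho^2},\\
\int x^4d\nu&=\overline{(D^2\boldsymbol\Delta)^2+\tfrac32\rho(D\boldsymbol\Delta)^2+\tfrac14(D\rho)^2+\tfrac18\rho^3}.
\end{aligned} \tag{21}
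$$

For $\rho$ and $q^2$ of order $|\alpha_2|/\alpha_4$, higher moments are negligible.

We can rule out a first-order transition within this expansion. Equation (14) gives $\langle\overline{(D^2\boldsymbol\Delta)^2}\rangle\ge m_4\overline{(\nabla^2\boldsymbol\Delta)^2}$. Define

$$
{\bf X}=\nabla^2\boldsymbol\Delta+q_0^2\boldsymbol\Delta-\frac{\rho\boldsymbol\Delta}{4m_2}.
$$

Completing the square and integrating by parts,

$$
\frac\Omega{N_0}\ge a(q_0)\bar\rho+\alpha_4\,\overline{m_4{\bf X}^2+\frac{m_2}4\big[(6-2\lambda)\rho|\nabla\boldsymbol\Delta|^2-(\lambda-1)|\nabla\rho|^2\big]+\frac{2-\lambda}{16}\rho^3}. \tag{22}
$$

Since $|\nabla\rho|^2\le4\rho|\nabla\boldsymbol\Delta|^2$, the square bracket is at least $2(5-3\lambda)\rho|\nabla\boldsymbol\Delta|^2$. This is nonnegative by Eq. (15), and so is $\Omega_H$. Hence no texture has negative free energy before $a(q_0)$ changes sign, and the amplitude then grows from zero.

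For the states (10), $\nabla^2\boldsymbol\Delta=-q_0^2\boldsymbol\Delta$. This implies

$$
\overline{\rho|\nabla\boldsymbol\Delta|^2}=q_0^2\,\overline{\rho^2}-\tfrac12\overline{|\nabla\rho|^2}.
$$

At these long wavelengths the induced density is $\delta n=-N_0(\partial_\mu\alpha_0)\rho$. Equations (5) and (21) then give

$$
\frac{\Omega_4+\Omega_H}{N_0}=\frac{|\alpha_2|}{4\lambda}\sum_{\bf p}\Big(\kappa+3-\lambda-\frac{p^2}{q_0^2}\Big)|\rho_{\bf p}|^2,
\qquad \kappa=\frac{2\lambda UN_0\,g'^2}{|g''|}. \tag{23}
$$

As a check, expanding Eq. (12) gives $(b_1,b_2,b_3,b_4)=(3-\lambda,\,1-\lambda,\,2-\lambda,\,1-\lambda)\,|\alpha_2|/\lambda$. With these values Eq. (11) equals Eq. (23) at $\kappa=0$.

Only $p^2/q_0^2=0,2,4$ occur in Eq. (23). Call the three weights $h_0$, $h_2=\kappa+1-\lambda$ and $h_4=\kappa-1-\lambda$. Normalize $\bar\rho=2\sum_aw_a=1$. The sum in Eq. (23) is

$$
h_0+2h_4\sum_a|{\bf A}_a^2|^2+8h_2\sum_{a<b}\big(|{\bf A}_a\!\cdot\!{\bf A}_b|^2+|{\bf A}_a\!\cdot\!{\bf A}_b^*|^2\big). \tag{24}
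$$

Suppose $\kappa>1+\lambda$. Then $h_2$ and $h_4$ are positive, and the minimum requires all the scalar products to vanish. Each nonzero ${\bf A}_a$ then spans a real plane, and these planes must be orthogonal. Spin space has room for only one, so the state is a **circular spiral**.

Suppose $\kappa<1+\lambda$, and put $e=4\sum_{a<b}w_aw_b$. By the Cauchy–Schwarz inequality, expression (24) is at least

$$
h_0+\tfrac12h_4+e\,[-h_4+4\min(h_2,0)].
$$

The last bracket is positive, because $h_4<0$ and $4h_2-h_4=3\kappa+5-3\lambda>0$. The minimum thus has $e=0$ and $|{\bf A}^2|=|{\bf A}|^2$. This is a **collinear stripe**, $\boldsymbol\Delta\propto\hat{\bf n}\cos q_0z$.

The two states exchange stability at $\kappa=1+\lambda$, that is, at

$$
1-\frac{T_s}{T^*}=\frac{2\lambda}{1+\lambda}\,\frac{g'^3}{|g'''|}\,UN_0+O(U^2)=0.088\,U+O(U^2). \tag{25}
$$

The spiral is stabilized by the Hartree energy, which penalizes the charge modulation of a stripe.

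### The low-temperature end

At $T=0$,

$$
a({\bf q})=\langle\ln(|\mu+{\bf s}\cdot{\bf q}|/\mu_0)\rangle,\qquad \mu_0=\tfrac\pi2e^{-\gamma_E}T_N,
$$

where $\gamma_E$ is Euler's constant. This function is concave in the octahedron $\sum_a|q_a|\le\mu$, so its minimum there is at a vertex, on a cubic axis. We have not proved that no off-axis point outside the octahedron is lower. From here on we take the leading wavevector to lie on the zone edge, as found in Refs. [3] and [5].

On an axis, with $z=\mu/q<1$,

$$
q\,\partial_qa=1+z^2\,{\rm PV}\langle(s^2-z^2)^{-1}\rangle .
$$

The principal value would vanish if $K$ in Eq. (16) were constant. It is positive because $K$ increases with $s^2$. The minimum is therefore exactly at $q=\mu$, and Eq. (17) gives the end point

$$
q_c=\mu_c=\mu_0e^{-\langle\ln c\rangle}=2.346\,T_N. \tag{26}
$$

For $T>0$, let $F(z)=\langle\ln|z-s|\rangle$. Then

$$
a=\ln\frac q{\mu_0}+\int\frac{d\epsilon}{4\cosh^2(\epsilon/2)}\,F\Big(\frac{\mu+T\epsilon}q\Big).
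$$

Near $s=1$, Eq. (16) reads $p\simeq\ln[32/(1-s)]/(2\sqrt2\pi^2W\sqrt{1-s})$. Integrating its Stieltjes transform gives

$$
F(1+w)-F(1)=\frac{\sqrt{|w|}}{\sqrt2\,\pi W}\times
\begin{cases}\ln(32/w)+2,&w>0\\ \pi,&w<0\end{cases}
\;+\;O(w).
$$

This is the Kohn-line singularity analyzed in Ref. [5].

Put $q=\mu+\eta T$ and $\ell=\ln(\mu/T)\gg1$. Because the first branch carries the factor $\ell$, the minimum is at large $\eta$, where

$$
a\simeq\ln\frac\mu{\mu_c}+\frac1{\sqrt2W}\sqrt{\frac T\mu}\,\Big[\frac{\ell e^{-\eta}}{2\sqrt\pi}+\sqrt\eta\Big]. \tag{27}
$$

Both terms are convolutions with a smooth kernel and may be differentiated. The minimum has $\ell e^{-\eta}=\sqrt{\pi/\eta}$, so $\eta\simeq\ln\ell$. It follows that

$$
T_c\simeq\frac{2W^2(\mu_c-\mu)^2}{\mu_c\ln\ln(\mu_c/T_c)},\qquad
b_1\simeq\frac1{4\sqrt2\,W\sqrt{\mu T^3\eta}}. \tag{28}
$$

The exponent in the first relation agrees with Ref. [5].

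The other three coefficients in Eq. (12) are less singular. By Eq. (16), the fraction of the Fermi surface with $|\mu-|x||<\omega$ is $O[\sqrt{\omega/\mu}\,\ln(\mu/\omega)]$. Summing over frequencies gives

$$
b_2=O(\ell\,\mu^{-3/2}T^{-1/2}). \tag{29}
$$

In $b_3$ and $b_4$, the factors containing $x$ and $x'$ are both singular only near the eight points $(\pm\frac\pi2,\pm\frac\pi2,\pm\frac\pi2)$. The rest of the surface contributes at most the amount (29) to $b_3$, and $O(\mu^{-2})$ to $b_4$.

Near those points the total measure is $dc_1dc_2\,[1+O(c_1^2+c_2^2)]/(\pi^2W)$, so the integrals factorize at leading order. For $b_3$ the two factors are $O(\mu^{-1/2}\omega_n^{-3/2})$ and $O(\mu^{-1/2}\omega_n^{-1/2})$. Hence

$$
b_3=O(1/\mu T). \tag{30}
$$

For $b_4$ we use

$$
\Big[\int\frac{dc}{\zeta^2+q^2-q^2c^2}\Big]^2=-\frac{\pi^2}{q^2(\zeta^2+q^2)},\qquad \zeta^2+q^2\simeq2i\mu(\omega_n-i\eta T).
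$$

This gives

$$
b_4\simeq-\frac{\pi T}{W\mu^2}\,{\rm Re}\sum_{0<\omega_n<\mu}\frac1{\omega_n-i\eta T}\simeq-\frac{\ell}{2W\mu^2}. \tag{31}
$$

At low temperature, then, $b_1>0$ dominates all the other coefficients, and $b_4<0$. For given $w_a$, every term of Eq. (11) is minimized when all the ${\bf A}_a$ are multiples of one real vector. What remains is

$$
\frac{\Omega_4}{N_0}=\Big(\frac{b_1}2+b_2\Big)\sum_aw_a^2+(4b_3+2b_4)\sum_{a<b}w_aw_b .
$$

This form is positive. Since $b_1+2b_2>4b_3+2b_4$, it is smallest for equal weights. Up to translations, the state is the **collinear triple-Q wave**

$$
\boldsymbol\Delta\propto\hat{\bf n}\,(\cos qr_1+\cos qr_2+\cos qr_3). \tag{32}
$$

Its condensation energy at onset approaches three times that of a stripe. The three waves use different Kohn lines, which meet only at isolated points, so they hardly compete for electrons.

### Comparison with earlier work

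The table collects the special points of the boundary, with $t$ restored.

| Point | $T/T_N$ | Doping $\lvert n_e-\frac12\rvert$ | Order that forms |
|---|---|---|---|
| Half-filling | $1$ | $0$ | Néel |
| Lifshitz point | $0.5615$ | $0.153\,T_N/t$ | Néel above, spiral below |
| Eq. (25) | $0.5615\,(1-0.088\,U/t)$ | $[0.153+O(U/t)]\,T_N/t$ | spiral above, stripe below |
| End of the zone-edge line | $0$ | $0.335\,T_N/t$ | collinear triple-Q |

Equations (20) and (26) account for the behavior seen in Ref. [3], where the incommensurability rises abruptly and then levels off at a small value. It starts as a square root with coefficient $2.09\,T_N/t$ and ends at only $2.35\,T_N/t$.

At weak coupling, the spiral ansatz used in Ref. [7] is correct near the Lifshitz point only in a window proportional to $U$. The unidirectional ground states of Ref. [8] do not contradict Eq. (32), which concerns the neighborhood of the end point. In isotropic superconductors a three-cosine state appears through a first-order transition [12]. Here it arises at a continuous instability.

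## V. Conclusions

We have gone from a criterion for the instability of the paramagnet to a weak-coupling theory of the state that replaces it. Nonlocal second-order corrections only set the scale $T_N$. Along the boundary the order is first Néel, then spiral, then stripe, and finally, on the zone-edge line, triple-Q. The Stoner line is the true transition above $T^*$ and just below it.

The results have four limits.

1. Equations (2), (4) and (5) rest on the standard diagrammatic weak-coupling expansion, not on a mathematical construction of the Hubbard model. Critical fluctuations, confined to a region that shrinks exponentially as $U\to0$, are omitted.
2. The zone-edge wavevector is derived near $T^*$. At lower temperatures it is taken from Refs. [3] and [5], and the triple-Q result depends on it.
3. Well below $T^*$, a strongly first-order transition has not been excluded. It could occur only where $\min_x\alpha(x)<0$.
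4. We have not located the change from stripe to triple-Q order, or excluded an intermediate state. Evaluating the four integrals (12) would settle both questions.
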